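# When Is an Orbit of a Rotating Black Hole the Longest World Line?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free particles follow world lines of stationary proper time. This paper uses the methods of intermediate mechanics to find when an orbit of a Kerr black hole has the *greatest* proper time between its endpoints. Outside a fixed multiple of the mass, for every spin, eccentricity and inclination, a bound orbit is the longest world line for exactly half a period of its polar motion. For nearly circular orbits of a slowly rotating hole, this rule holds down to a sharp critical radius near $4.5\,GM/c^2$. Near extremality it fails even for stable circular orbits, which can be out-aged by an arbitrarily large factor.

## I. Introduction

The principle of stationary proper time links general relativity directly to classical mechanics. Hartle [1] made it the basis of a 'physics first' introduction to the subject. To show how far it reaches, he derived the innermost stable circular orbit (ISCO) and the precession of orbits in the Schwarzschild geometry from an effective potential.

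Those calculations use only stationarity. In flat spacetime more is true: the freely moving twin is older than every other. Near a black hole many geodesics join the same two events. For how long does a given orbit remain the longest world line? The event at which it ceases to be so is its *cut point*. Finding it requires comparing the orbit with all other world lines, including distant ones.

Sokołowski and Golda [2] pursued this question in static, spherically symmetric spacetimes. They found conjugate points on circular orbits and globally longest segments of radial ones. For rotating holes, Bai and Lewis [3] recently computed connecting geodesics and their conjugate points numerically for selected pairs of events. The caustics of Kerr light rays have also been mapped [4,5]. We know of no earlier determination of the cut points of bound orbits of a rotating black hole.

This paper extends the demonstration in [1] from stationary to maximal proper time, and from spherical to rotating holes. Two ideas are borrowed. The reflection argument of Section III is standard for ellipsoids and surfaces of revolution [6,7]. The use of Wirtinger's inequality in Section IV comes from variational celestial mechanics, where direct Kepler arcs are known to minimize the action [8].

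Section II states the results. Section III treats the polar motion and sets up the comparison of two geodesics. Sections IV, V and VI treat distant orbits, slow rotation and rapid rotation, in that order.

## II. Key Ideas and Results

Set $G=c=M=1$ and let $|a|\le1$. With $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2r+a^2$, the geometry outside the horizon is

$$ds^2=-dt^2+\frac{2r}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+(r^2+a^2)\sin^2\theta\,d\phi^2. \tag{2.1}$$

A timelike geodesic has an energy $E$, an axial angular momentum $L$ and a Carter constant $Q$ [9]. Define

$$\ell^2=L^2+Q,\quad B=1-E^2,\quad K=\ell^2-2aEL+a^2E^2,\quad u=1/r,\quad z=\cos\theta .$$

A dot denotes a derivative with respect to Mino time [10], $d\lambda=d\tau/\Sigma$. The equations of motion are

$$\dot u^2=U(u)\equiv-B+2u-(\ell^2+a^2B)u^2+2Ku^3-a^2Qu^4, \tag{2.2}$$

$$\dot\theta^2+\frac{L^2}{\sin^2\theta}+a^2Bz^2=\ell^2, \tag{2.3}$$

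$$\dot t=\frac{h}{u^2}+a^2Ez^2,\qquad \dot\phi=\frac{L}{\sin^2\theta}+\dot\chi , \tag{2.4}$$

where, with $\Gamma=1-2u+a^2u^2$,

$$h=E\Big[\frac{(1+a^2u^2)^2}{\Gamma}-a^2u^2\Big]-\frac{2aLu^3}{\Gamma},\qquad \dot\chi=\frac{a(2Eu-aLu^2)}{\Gamma}.$$

For $a=0$, Eq. (2.2) is the effective potential equation of [1]. Eq. (2.3) describes a point moving on the unit sphere, with azimuth $\phi-\chi$ and speed $(\ell^2-a^2Bz^2)^{1/2}$.

We consider geodesics with $\ell^2>a^2|B|$. Their latitude oscillates about the equator, and we write $\Lambda$ for half the period in Mino time. For an equatorial orbit, $\Lambda=\pi/(L^2+a^2B)^{1/2}$ is the half period of small vertical oscillations.

Call a segment *longest* if no causal curve with the same endpoints has greater proper time. A geodesic issuing from an event obeys the **half-period rule** if its segment of Mino length $\lambda$ is longest exactly when $\lambda\le\Lambda$, and is the only longest curve when $\lambda<\Lambda$. We prove three results.

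- ***Result 1: Distant orbits obey the rule.*** There is an absolute constant $r_*$ with the following property. For every $|a|\le1$, every bound orbit ($E<1$) with periapsis greater than $r_*$ obeys the rule from each of its events. There is no restriction on eccentricity or inclination.

- ***Result 2: Slow rotation has a critical radius.*** There is a radius $r_c$, defined below by an explicit equation, with $4.4<r_c<5.2$. Fix $r_0>3$. Consider geodesics whose spin $a$ and initial data are sufficiently close to those of a circular Schwarzschild orbit of radius $r_0$, in any plane.
  - If $r_0>r_c$, they obey the rule.
  - If $r_0<r_c$ and $a\ne0$, those starting on the equator violate it.

- ***Result 3: Rapid rotation defeats the rule for stable orbits.*** For every $N$ there are a spin $a<1$ and a stable circular orbit whose half-period segment is exceeded in proper time, by a factor greater than $N$, by another curve with the same endpoints.

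A few standard facts will be used [11]. Causal curves satisfy $|dr/dt|\le\Delta/r^2$, so they reach neither the horizon nor infinity in finite $t$. The exterior is therefore globally hyperbolic. Two events joined by a timelike curve are then joined by a longest curve, which is a timelike geodesic. Every piece of a longest curve is longest. A longest timelike curve has no corner and does not extend past a conjugate point.

## III. The Polar Motion

### A. Half a period

Put $\iota=L/\ell$ and $\epsilon=a^2B/\ell^2$, so that $|\epsilon|<1$ and $|\iota|\le1$. Eq. (2.3) becomes

$$\dot z^2/\ell^2=(1-z^2)(1-\epsilon z^2)-\iota^2=(z_m^2-z^2)(w^2-\epsilon z^2). \tag{3.1}$$

Here $z_m^2\in[0,1]$ and $w^2=1+\epsilon-\epsilon z_m^2$ are smooth functions of $\iota^2$ and $\epsilon$. Write

$$z=z_m\sin\alpha,\qquad A=(w^2-\epsilon z^2)^{1/2},\qquad A_1=(w^2-\epsilon)^{1/2}.$$

Then $\ell\,d\lambda=d\alpha/A$, and half a period is an increase of $\alpha$ by $\pi$. The quantities

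$$\Psi=\ell\Lambda=\int_0^\pi\frac{d\alpha}{A},\qquad Z_0=\int_0^\pi\frac{z^2\,d\alpha}{A} \tag{3.2}$$

are smooth in $(\iota,\epsilon)$ and independent of the initial phase. Also $\Psi=\pi$ when $\epsilon=0$.

The azimuth $\phi-\chi$ advances by $\iota\int d\alpha/[(1-z^2)A]$. To evaluate this, use

$$\frac1A=\frac1{A_1}-\frac{\epsilon(1-z^2)}{AA_1(A+A_1)},\qquad (1-z_m^2)A_1^2=\iota^2 .$$

The advance is

$$\pi\,{\rm sgn}\,\iota-\epsilon F,\qquad F(\iota,\epsilon)=\iota\int_0^\pi\frac{d\alpha}{AA_1(A+A_1)}. \tag{3.3}$$

The function $F$ is smooth and $F(\iota,0)=\pi\iota/2$. For $\iota=0$ the orbit crosses the axis once and the advance is $\pi$. Modulo $2\pi$, the advance is thus always $\pi-\epsilon F$.

### B. No geodesic is longest for more than half a period

Take a non-equatorial segment of Mino length greater than $\Lambda$. Inside it, choose a half period that starts off the axis with $\dot\theta\neq0$. Reverse the initial sign of $\dot\theta$. The new geodesic has the same radial motion and the same integrals (3.2) and (3.3). It therefore reaches the same event after the same proper time. Substituting it for the original half period gives an equally long curve with a corner. Hence the segment is not longest.

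On an equatorial geodesic, the vertical Jacobi field $\delta z\propto\sin(\pi\lambda/\Lambda)$ gives a conjugate point at $\Lambda$, with the same conclusion.

To establish the rule, it remains to show that the half-period segment is longest. Uniqueness for shorter segments then follows, since a second longest curve would again create a corner.

Failure to be longest is an open condition on $a$ and the initial data, because a strictly longer timelike curve survives small perturbations. On an open set of orbits we may therefore assume that $a\ne0$ and that the initial latitude satisfies $0<|z_0|<1$.

### C. Comparing two geodesics

Let $\gamma$ be such a half period, and let $\sigma$ be a longest curve with the same endpoints. Suppose that $|\epsilon|$ is small for both. This will be verified in each application.

The geodesic $\sigma$ runs from $z_0$ to $-z_0$ in at most half of its own period. So it is either a full half period, or a half period with a cap $|z|\ge|z_0|$ removed. Let $d$ be the length of the removed cap in $\ell\lambda$, and let $D$ be the magnitude of its change in $\phi-\chi$. For a full half period, $d=D=0$.

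With $s={\rm sgn}\,\iota$, the Mino length $\lambda_1$ of $\sigma$, its integral $Z=\ell\int z^2d\lambda$ and its azimuthal advance are

$$m\equiv\frac{\ell\lambda_1}{\pi}=\frac{\Psi-d}{\pi},\qquad Z=Z_0+O(d),\qquad \Delta\phi=s(\pi-D)-\epsilon F+\chi. \tag{3.4}$$

Here $0\le D\le\pi+O(\epsilon)$. A removed cap with $\iota=0$ has $D=\pi$, and we then take $s=1$.

*Small caps.* By symmetry, let the cap run from $\theta_0<\pi/2$ to its turning point $\theta_m\le\theta_0$ and back. Put $j(\theta)=\sin\theta\,(1-\epsilon\cos^2\theta)^{1/2}$, so that $|\iota|=j(\theta_m)$. Since $|\dot\theta|\le2\ell$,

$$D\ge|\iota|(\cot\theta_m-\cot\theta_0),\qquad D\ge|\iota|\,d/\sin^2\theta_0 .$$

If $|\iota|\le\frac12\sin\theta_0$, the first inequality gives $D>0.3$ for small $\epsilon$. Small $D$ therefore forces $|\iota|>\frac12\sin\theta_0$. The two inequalities then give $\theta_0-\theta_m\le2D$ and

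$$d\le2D,\qquad j(\theta_0)-|\iota|\le CD, \tag{3.5}$$

with $C$ an absolute constant.

*The boundary conditions.* On each geodesic use the parameter $\psi=\pi\lambda/\lambda_1\in[0,\pi]$, with a prime for $d/d\psi$. Put $k=K/\ell^2=1-2aE\iota/\ell+a^2E^2/\ell^2$, and let $T$ be the elapsed coordinate time. Then

$$u''=m^2\big[\ell^{-2}-(1+\epsilon)u+3ku^2-2a^2(1-\iota^2)u^3\big], \tag{3.6}$$

$$u'^2=m^2\big[(2u-B)\ell^{-2}-(1+\epsilon)u^2+2ku^3-a^2(1-\iota^2)u^4\big], \tag{3.7}$$

$$T=\frac m\ell\int_0^\pi\frac{h}{u^2}\,d\psi+\frac{a^2EZ}{\ell}, \tag{3.8}$$

$$\chi=m\int_0^\pi\Big(\frac{2aEu}{\ell}-a^2\iota u^2\Big)\frac{d\psi}{\Gamma}. \tag{3.9}$$

From now on, $\delta$ denotes the value for $\sigma$ minus the value for $\gamma$. These are finite differences. The two geodesics have $\delta u(0)=\delta u(\pi)=\delta T=0$.

*Matching the azimuth.* Suppose that in some limit we can show

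$$\delta\chi-\delta(\epsilon F)=-\kappa\,\delta\iota+o(\kappa)|\delta\iota|+o(1)\,d,\qquad \delta\epsilon=o(1)(|\delta\iota|+d), \tag{3.10}$$

with $0<\kappa=o(1)$. We claim that $\delta\iota=d=0$ sufficiently close to the limit.

The two values of $\Delta\phi$ agree modulo $2\pi$. By (3.4) and (3.10), $D=o(1)$, so (3.5) applies and

$$D+\kappa s\,\delta\iota=o(1)\,(D+\kappa|\delta\iota|). \tag{3.11}$$

If $d=0$, then $D=0$ and hence $\delta\iota=0$.

Suppose instead that $d>0$. The geodesic $\gamma$ reaches $\theta_0$, so $|\iota_\gamma|\le j(\theta_0)$, with $j$ evaluated at $\epsilon_\gamma$. Eq. (3.5) then gives

$$s\,\delta\iota\ge|\iota_\sigma|-|\iota_\gamma|\ge-CD-C|\delta\epsilon|.$$

Thus either $s\,\delta\iota=|\delta\iota|$ or $|\delta\iota|=O(D)$. In both cases the left side of (3.11) is at least $\frac12(D+\kappa|\delta\iota|)>0$. This contradiction proves the claim.

## IV. Orbits Far from a Black Hole of Any Spin

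This section proves Result 1. Constants $c,C>0$ and all error estimates are uniform in the spin, the orbit and its starting point. The limit is that of large periapsis.

Put $p=\ell_\gamma^2$. At periapsis, $U=0$ and $dU/du\le0$. Also $0<B<1$, $0\le Q\le p$ and $0\le K\le(\sqrt p+1)^2$. The condition on $dU/du$ gives $pu\ge1-o(1)$, so $p$ is large. The equation $U=0$ then reads

$$0<B=2u-pu^2(1+o(1)).$$

Hence $r\ge p/3$ everywhere on $\gamma$, and $B=O(1/p)$. Since $d^2U/du^2<0$ for $u\le4/p$, nearby initial data also give bound orbits with nearby periapsis. The reduction of Section III B therefore applies.

### A. A longest curve stays near the orbit

Let $\mathbf n$ be the unit vector with angles $(\theta,\phi)$. Put $\mathbf x=r\mathbf n$ and $\mathbf V=d\mathbf x/dt$.

On any causal curve, (2.1) gives $(r^2+a^2)\sin^2\theta\,(d\phi/dt)^2\le1$. Use also $\Sigma\ge\Delta$ and $1-\sqrt{1-y}\ge y/2$. Then

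$$1-\frac{d\tau}{dt}\ge\frac{|\mathbf V|^2}{2}+P,\qquad P=\frac{r}{r^2+a^2}\Big(1-\frac{|a|}{\sqrt{r^2+a^2}}\Big)^2. \tag{4.1}$$

Throughout the exterior $r>|a|$, so both $P\ge c/r$ and $P\ge1/r-C/r^2$ hold.

Denote quantities on $\gamma$ by a bar. Because $E<1$, we have $|\bar{\mathbf V}|^2=O(1/\bar r)$. Expanding the metric and the geodesic equation in the coordinates $(t,\mathbf x)$ gives

$$1-\frac{d\bar\tau}{dt}=\frac{|\bar{\mathbf V}|^2}{2}+\frac1{\bar r}+O(\bar r^{-2}),\qquad \frac{d^2\bar{\mathbf x}}{dt^2}=-\frac{\bar{\mathbf x}}{\bar r^3}+O(\bar r^{-3}). \tag{4.2}$$

By (2.3) and (2.4), $\dot t=\bar r^2(1+O(1/p))$ and $\bar r^2|d\bar{\mathbf n}/dt|=\sqrt p\,(1+O(1/p))$. The radial component of (4.2) is therefore

$$\bar r\,\frac{d^2\bar r}{dt^2}+\frac1{\bar r}=\frac{p}{\bar r^2}\,(1+O(1/p)). \tag{4.3}$$

The variable $\xi$ defined by $d\xi=\sqrt p\,dt/\bar r^2$ runs over an interval of length $\pi+O(1/p)$.

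Compare $\sigma$ with $\gamma$ at equal $t$, and put $\rho=r/\bar r$. Then

$$P\ge\frac{2-\rho}{\bar r}-\frac{C}{\bar r^2}=\frac1{\bar r}-\frac{|\mathbf x|^2-\bar r^2}{2\bar r^3}+\frac{(\rho-1)^2}{2\bar r}-\frac C{\bar r^2}. \tag{4.4}$$

For $\rho<c/2$, this follows from $P\ge c/r$. For $\rho\ge c/2$, it follows from the other bound on $P$ and $1/\rho\ge2-\rho$. Thus (4.4) holds even if $\sigma$ approaches the horizon.

Now put $\mathbf X=\mathbf x-\bar{\mathbf x}$, which vanishes at both ends. Insert (4.1), (4.2) and (4.4) in $\tau_\sigma\ge\tau_\gamma$, and integrate the term $\bar{\mathbf V}\cdot d\mathbf X/dt$ by parts. The result is

$$\int\Big[\Big|\frac{d\mathbf X}{dt}\Big|^2-\frac{|\mathbf X|^2}{\bar r^3}+\frac{(\rho-1)^2}{\bar r}\Big]dt\le C\int\Big(1+\frac{|\mathbf X|}{\bar r}\Big)\frac{dt}{\bar r^2}.$$

Write $\mathbf X=\bar r\,\mathbf W$ and integrate by parts once more. Using (4.3) and $\bar r\ge p/3$, we obtain

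$$\int\Big[\Big|\frac{d\mathbf W}{d\xi}\Big|^2-|\mathbf W|^2+\frac{(\rho-1)^2}{3}\Big]d\xi\le\frac Cp\int(1+|\mathbf W|^2)\,d\xi. \tag{4.5}$$

Wirtinger's inequality gives $\int|d\mathbf W/d\xi|^2\ge(1-C/p)\int|\mathbf W|^2$. Also $|\mathbf W|\le|\rho-1|+2$. Eq. (4.5) therefore implies

$$\int(\rho-1)^2d\xi=O(1/p),\qquad \int|d\mathbf W/d\xi|^2d\xi=O(1).$$

So $\mathbf x/\bar r=\mathbf W+\bar{\mathbf n}$ has a derivative bounded in $L^2$, and so does its length $\rho$. From $(\rho-1)^2\le2\|\rho-1\|_2\|d\rho/d\xi\|_2$ we get

$$\max|\rho-1|=O(p^{-1/4}). \tag{4.6}$$

In particular, $r\ge p/4$ on $\sigma$.

*The constants of $\sigma$.* At some point $|d(\mathbf x/\bar r)/d\xi|\le C$. There $|\mathbf V|^2=O(1/p)$ and $r^2|d\mathbf n/dt|=O(\sqrt p)$. Evaluating the constants at that point gives

$$B_\sigma=O(1/p),\qquad L_\sigma^2=O(p),\qquad \ell_\sigma^2=O(p).$$

Hence $\dot t=r^2(1+O(1/p))$ and $\dot\chi=O(1/p)$ along all of $\sigma$. By (4.6), its Mino length is $(\pi+o(1))/\sqrt p$.

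The endpoint directions are antipodal up to $o(1)$, by (3.3) applied to $\gamma$. So $\mathbf n$ travels a distance at least $\pi-o(1)$ along $\sigma$, and (2.3) gives $\ell_\sigma^2\ge(1-o(1))p$. Thus $\epsilon_\sigma=O(p^{-2})$. Section III B now applies to $\sigma$ and gives the opposite inequality. We conclude that

$$\ell_\sigma^2=(1+o(1))\,p,\qquad d=o(1).$$

### B. Matching the radius and the time

For either geodesic put $v=pu$, $q=p/\ell^2$ and $b=pB$. Then $0<v\le4$, $q=1+o(1)$ and $b=O(1)$. Eq. (3.7) shows that $v'$ is bounded. Define

$$\mathcal N=\|\delta v\|_{C^1}+|\delta q|+|\delta b|,\qquad f=|a|p^{-3/2}|\delta\iota|+d,\qquad \eta=\mathcal N/p+f .$$

We shall prove that $\mathcal N=O(f)$.

The definitions, together with (3.2) and (3.4), give

$$\delta E=O(\mathcal N/p),\quad \delta\epsilon=O(a^2\mathcal N/p^2),\quad \delta m=O(\eta),\quad \delta k/p=O(\eta),\quad m_\gamma=1+O(p^{-2}).$$

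Subtracting the two versions of (3.6) yields

$$\delta v''+\delta v=\delta q+O(\eta),\qquad \delta v(0)=\delta v(\pi)=0. \tag{4.7}$$

Multiply by $\sin\psi$ and integrate. The left side gives zero, so $\delta q=O(\eta)$.

Put $\nu=\delta v'(0)$. Then $\delta v-\nu\sin\psi$ is $O(\eta)$ in $C^1$ and vanishes at both ends. Consequently

$$|\delta v-\nu\sin\psi|\le C_1\eta\sin\psi \tag{4.8}$$

for an absolute constant $C_1$. Eq. (3.7) at $\psi=0$ gives $\delta b=O(|\nu|+\eta)$. Thus $\mathcal N=O(|\nu|+\eta)$.

The equality of elapsed times controls $\nu$. By (3.8), the integral $\int v^{-2}d\psi$ for each geodesic is comparable to $I=T/p^{3/2}$, and $I\ge c$.

At fixed constants, $\partial_v(h/v^2)=-(2+O(1/p))/v^3$. At fixed $v$, the changes in $E$ and $L$ alter $h$ by $O(\eta)$. The last term of (3.8), divided by $p^{3/2}$, also changes by $O(\eta)$. So $\delta T=0$ becomes

$$\int_0^\pi\mathcal K\,\delta v\,d\psi=O(\eta)\,I,\qquad \mathcal K\ge\frac1{\max(v_\gamma,v_\sigma)^3}. \tag{4.9}$$

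For any positive $C^1$ function $v$, integrating the derivative of $v^{-2}\sin\psi\cos\psi$ gives

$$\int_0^\pi\frac{d\psi}{v^2}=2\int_0^\pi(v\sin\psi+v'\cos\psi)\,\frac{\sin\psi}{v^3}\,d\psi . \tag{4.10}$$

Both of our functions therefore satisfy $\int v^{-3}\sin\psi\,d\psi\ge cI$. This holds however small $v$ becomes, which is why no bound on the eccentricity is needed.

Suppose $|\nu|>2C_1\eta$. By (4.8), $\delta v$ has one sign and $|\delta v|\ge\frac12|\nu|\sin\psi$. The maximum in (4.9) is then one of the two functions throughout, and (4.9) gives $\nu=O(\eta)$.

So in all cases $\mathcal N=O(\mathcal N/p+f)$. For large $p$,

$$\mathcal N=O(f). \tag{4.11}$$

### C. Matching the azimuth

The first term of (3.9) is $ap^{-3/2}m\sqrt q\int 2Ev\,\Gamma^{-1}d\psi$. By (4.11), it changes by $O(|a|p^{-3/2}f)$. The second term is $-a^2p^{-2}m\iota\int v^2\,\Gamma^{-1}d\psi$. Finally,

$$\delta(\epsilon F)=\epsilon_\gamma\big[\tfrac{\pi}{2}+O(p^{-2})\big]\delta\iota+O(|\delta\epsilon|).$$

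Collecting these contributions gives

$$\delta\chi-\delta(\epsilon F)=-\kappa\,\delta\iota+O(a^2p^{-3})|\delta\iota|+O(p^{-3/2})\,d,$$

$$\kappa=\frac{a^2}{p^2}\int_0^\pi v_\gamma^2\,d\psi+\frac\pi2\,\epsilon_\gamma . \tag{4.12}$$

For a bound orbit, $\epsilon_\gamma\ge0$. Integrating $v_\gamma''+v_\gamma=1+O(1/p)$ against $\sin\psi$ gives $v_\gamma(0)+v_\gamma(\pi)=2+o(1)$. As $v_\gamma'$ is bounded, $\int v_\gamma^2\,d\psi\ge c$. Hence $ca^2/p^2\le\kappa\le Ca^2/p^2$.

The conditions (3.10) hold, so $\delta\iota=d=0$. By (4.11), $\sigma$ and $\gamma$ have the same constants and the same radial motion. Their proper times

$$\tau=\int r^2d\lambda+a^2Z/\ell$$

are equal. Thus $\gamma$ is longest, and Result 1 is proved.

## V. Orbits Close to a Slowly Rotating Black Hole

In the strong field $\kappa$ can change sign. This section computes it and proves Result 2. The limit is now that in which $a\to0$ and the initial data approach those of a circular Schwarzschild orbit of fixed radius $r_0=1/u_0>3$. That orbit has

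$$\ell^{-2}=u_0(1-3u_0),\qquad E^2=\frac{(1-2u_0)^2}{1-3u_0},\qquad \Omega^2\equiv\Big(\frac{d\phi}{dt}\Big)^2=u_0^3 ,$$

where $\phi$ is measured in its own plane.

### A. The limiting competitors

For $a=0$, the inequality $1-2/r\le1-3u_0+\Omega^2r^2$ holds, with equality only at $r_0$. Every causal curve therefore satisfies

$$(d\tau/dt)^2\le1-3u_0+\Omega^2|\mathbf x|^2-|\mathbf V|^2 .$$

Take the endpoints of half a circular orbit, so that $T=\pi/\Omega$. That orbit solves the oscillator equation and has zero oscillator action. Wirtinger's inequality gives $\int(|\mathbf V|^2-\Omega^2|\mathbf x|^2)\,dt\ge0$ for every curve with these endpoints.

By the Cauchy–Schwarz inequality, $\tau^2\le(1-3u_0)T^2$. Equality requires both $r\equiv r_0$ and the oscillator equation. The longest curves are thus exactly the half circular orbits joining the two events.

Now let $\gamma$ approach such an orbit. The longest curves $\sigma$ remain in a compact set and have bounded coordinate velocities. Every sequence of them has a subsequence converging smoothly to a causal Schwarzschild geodesic. Its proper time is at least that of the half circular orbit, so it is itself a half circular orbit. Hence both $\sigma$ and $\gamma$ have $u\to u_0$, the same limiting $E$ and $\ell$, and $d\to0$.

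### B. The critical radius

Put $\mathcal N=\|\delta u\|_{C^1}+|\delta E|+|\delta\ell|$, and let $\langle\cdot\rangle$ denote an average over $\psi$. Subtract the two versions of (3.6), of (3.7) at $\psi=0$, and of (3.8). Up to errors $o(1)(\mathcal N+|a\,\delta\iota|)+O(d)$, the results are

$$\delta u''+(1-6u_0)\,\delta u=-\frac{2\,\delta\ell}{\ell^3}-\frac{6Eu_0^2}{\ell}\,a\,\delta\iota, \tag{5.1}$$

$$\frac{\delta E}{E}=\frac{u_0}{1-2u_0}\frac{\delta\ell}{\ell}+\frac{2\ell u_0^3}{E}\,a\,\delta\iota, \tag{5.2}$$

$$\frac{\delta E}{E}-\frac{\delta\ell}{\ell}=\frac{2(1-3u_0)}{u_0(1-2u_0)}\langle\delta u\rangle+\frac{2\ell u_0^3}{E}\,a\,\delta\iota. \tag{5.3}$$

The last two equations give $\delta\ell/\ell=-2\langle\delta u\rangle/u_0$.

With zero boundary values, (5.1) is uniquely solvable by a sine series. It gives $\langle\delta u\rangle$ as $-g(u_0)$ times the constant right side, where

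$$g(u)=\frac8{\pi^2}\sum_{n\ \rm odd}\frac1{n^2(n^2-1+6u)} .$$

Therefore

$$\langle\delta u\rangle=\frac{6Eu_0^2}{\ell H(u_0)}\,a\,\delta\iota,\qquad H(u)=4(1-3u)+\frac1{g(u)}>0. \tag{5.4}$$

In particular, the linear system is invertible. Restoring the errors gives

$$\mathcal N=O(|a\,\delta\iota|+d). \tag{5.5}$$

To leading order, the first term of (3.9) is $2\pi aEu_0/[\ell(1-2u_0)]$. By (5.3), its fractional change is

$$\frac{\delta E}{E}-\frac{\delta\ell}{\ell}+\frac{\langle\delta u\rangle}{u_0(1-2u_0)}=\frac{3\langle\delta u\rangle}{u_0}+\frac{2\ell u_0^3}{E}\,a\,\delta\iota .$$

The second term changes by $-\pi a^2u_0^2\,\delta\iota/(1-2u_0)$. Also $\epsilon=a^2u_0^2(1-4u_0)+o(a^2)$. Adding the three contributions, we find

$$\delta\chi-\delta(\epsilon F)=-\kappa\,\delta\iota+o(a^2)|\delta\iota|+O(|a|)\,d,$$

$$\kappa=\frac{3\pi}{2}\,a^2u_0^2\Big[1-\frac{24u_0(1-2u_0)}{H(u_0)}\Big]. \tag{5.6}$$

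The first term in the bracket is the effect of the oblateness of the geometry. The second arises because a change of inclination displaces the orbit radially, and this changes the frame dragging it experiences.

The sign of $\kappa$ is that of

$$S(u)=4-36u+48u^2+1/g(u) \tag{5.7}$$

at $u_0$. The series for $g$ gives $6u\le1/g\le3\pi^2u/4$ and $-dg/du\le g/u$. Hence

$$4-30u+48u^2\le S\le4-28.59\,u+48u^2,\qquad dS/du\le-28.59+96u .$$

It follows that $S>0$ for $u\le1/5.2$, that $S<0$ for $1/4.4\le u\le1/3$, and that $S$ decreases strictly in between. So $S$ has exactly one zero in $(0,1/3)$, and we call it $1/r_c$. Summing the series gives $S(0.22)\approx0.002$, so $r_c\approx4.5$.

### C. Outside the critical radius

For $r_0>r_c$ we have $\kappa>0$, and (3.10) holds. Therefore $\delta\iota=d=0$. By (5.5), $\sigma$ and $\gamma$ have the same constants, radial motion and proper time. The rule follows.

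Together with Result 1, this has a simple consequence: *there is an $a_0>0$ such that, for $|a|<a_0$, every bound orbit of constant radius $r\ge5.2$ obeys the rule, at any inclination.* Result 1 covers $r>r_*$. In the remaining compact range of radii, the initial data approach those of circular Schwarzschild orbits as $a\to0$, and finitely many of the neighborhoods above suffice. Since the ISCO approaches $r=6$, all stable circular orbits of a slowly rotating hole are included.

### D. Inside the critical radius

Let $r_0<r_c$ and $a\ne0$, so that $\kappa<0$. Let $\gamma$ start on the equator with $\iota=\iota_0$. Reversing $\phi$ and $a$ if necessary, take $\iota_0\ge0$.

The system (5.1)–(5.3) is invertible. The implicit function theorem therefore solves (3.6)–(3.8), with the end radii and elapsed time of $\gamma$, for every $\iota\in[-1,1]$ and small $d$. Two families of these solutions are geodesics that start and end on the equator:

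- those with $d=0$, which are full half periods;
- those with $\iota=-1$, which are equatorial and have $D=d$.

Their final events differ only in $\phi$. Along either family, the first variation formula reads $d\tau=-L\,d\phi$.

First decrease $\iota$ from $\iota_0$ to $-1$, keeping $d=0$. By (5.6), $d\phi/d\iota=|\kappa|+o(a^2)$. Up to $o(a^2)$, the final azimuth falls by $|\kappa|(1+\iota_0)$ and the proper time falls by $\frac12\ell|\kappa|(1-\iota_0^2)$.

Next increase $d$, keeping $\iota=-1$. By (3.4), the final azimuth rises at the rate $1+o(1)$. Stop when it returns to its original value. The proper time has then risen by $\ell|\kappa|(1+\iota_0)+o(a^2)$.

We have found an equatorial geodesic with the endpoints of $\gamma$ and a proper time greater by

$$\tfrac12\,\ell\,|\kappa|\,(1+\iota_0)^2+o(a^2)>0. \tag{5.8}$$

This completes the proof of Result 2. For an equatorial circular orbit, the older twin circles the hole in the opposite direction.

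## VI. Orbits Close to a Rapidly Rotating Black Hole

For $a=1$, the prograde circular orbits are stable at every radius $r=1+x$ with $x>0$. They satisfy [12]

$$\frac{d\tau}{dt}=\frac{r^{3/4}(r^{3/2}-3r^{1/2}+2)^{1/2}}{r^{3/2}+1},$$

and $E\to1/\sqrt3$, $L\to2/\sqrt3$ as $x\to0$. In this limit $\Lambda\to\pi/\sqrt2$ and $d\tau/dt\sim\sqrt3\,x/4$. Over half a vertical period,

$$\tau_\gamma\to\frac{\pi}{\sqrt2},\qquad T\sim\frac{4\pi}{\sqrt6\,x}. \tag{6.1}$$

Construct a rival curve in the equatorial plane from three pieces.

1. Travel out to $r=3$ along the light ray $dt=(r^2+a^2)|dr|/\Delta$, $d\phi=a|dr|/\Delta$.
2. Remain at $r=3$, moving at constant angular velocity.
3. Return to $r=1+x$ along the corresponding ingoing ray.

Each light ray takes a coordinate time $2/x+O(\log(1/x))$. Since $4\pi/\sqrt6>4$, the time left for the second piece grows like $(4\pi/\sqrt6-4)/x$. During it, an azimuthal change of at most $\pi$ suffices to make the endpoints agree. The angular velocity then tends to zero, and $d\tau/dt\to1/\sqrt3$. The rival's proper time is

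$$\tau\sim\frac{4\pi/\sqrt6-4}{\sqrt3\;x}\longrightarrow\infty . \tag{6.2}$$

Given $N$, choose $x$ so that the ratio of (6.2) to $\tau_\gamma$ exceeds $N$. At fixed $x$, the construction is continuous in $a$. The prograde ISCO tends to $r=1$ as $a\to1$ [12]. For $a$ slightly less than $1$, the orbit is therefore still stable and the ratio still exceeds $N$. This proves Result 3.

## VII. Conclusion

The principle of stationary proper time can be sharpened to an exact maximum principle for orbits of a rotating black hole. A distant bound orbit is the longest world line until it has completed half a polar oscillation and reached the latitude opposite to its starting one. For a slowly rotating hole the same holds for every stable circular orbit. The rule fails for nearly circular orbits inside $r_c$, and for stable circular orbits near the horizon of a nearly extremal hole. Some restriction on the periapsis in Result 1 is therefore necessary.

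Several questions remain open. The proof shows that $r_*$ exists but does not give its value. The boundary of the rule at intermediate spins and radii has not been located. General unbound orbits and light rays are not covered.

Beyond standard existence theorems, the arguments needed only conserved quantities, an effective potential and the harmonic oscillator. These are the tools that [1] proposed for a first course in general relativity.
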